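\documentclass[12pt]{article}

\usepackage{bm, amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{{\bm{\alpha}}}
\newcommand{\bb}{{\bm{\beta}}}
\newcommand{\bg}{{\bm{g}}}
\newcommand{\bk}{{\bm{k}}}
\newcommand{\bl}{{\bm{\ell}}}
\newcommand{\bla}{{\bm{\lambda}}}
\newcommand{\bmu}{{\bm{\mu}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\sgn}{\mathrm{sgn}}
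\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\title{Positivity and Graph Bounds for the Derivatives of Kac Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A_\Gamma(\ba,q)$ be the Kac polynomial of a quiver $\Gamma$ with
arrow multiplicities $g_{ij}$. Helleloid and Rodriguez-Villegas proved
that each of its derivatives at $q=1$ is a polynomial in the $g_{ij}$
whose terms of top degree count connected graphs. We treat the terms of
every degree, for all quivers and dimension vectors. When
$A_\Gamma(\ba,q)$ is expanded in $q$-binomial coefficients of the
$g_{ij}$, every coefficient lies in $\N[q-1]$ and is dominated by the
corresponding coefficient of a Tutte polynomial. In the ordinary
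binomial basis, every coefficient of every derivative lies between two
counts of connected graphs, which coincide in top degree. Consequently
the top-degree form is an upper bound for the derivative for all values
of the $g_{ij}$, and it becomes a lower bound when powers are replaced by
falling factorials.
\end{abstract}

\section{Introduction}

For a vector $\bg=(g_{ij})_{1\le i\le j\le n}$ of non-negative integers,
let $\Gamma=\Gamma_\bg$ be the quiver with vertices $1,\dots,n$ and
$g_{ij}$ arrows from $i$ to $j$. Fix a nonzero $\ba\in\N^n$. The Kac
polynomial $A_\Gamma(\ba,q)\in\Z[q]$ counts the absolutely indecomposable
representations of $\Gamma$ over $\F_q$ of dimension $\ba$, up to
isomorphism. It does not depend on the orientation~\cite{kac}, so our
choice of orientation loses nothing. Its coefficients are non-negative,
by Crawley-Boevey and Van den Bergh~\cite{CBVB} for indivisible $\ba$ and
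by Hausel, Letellier and Rodriguez-Villegas~\cite{HLRV} in general.
Throughout, $|\cdot|$ denotes the sum of the entries of a vector, and
factorials, powers and binomial coefficients of vectors are products over
the entries.

We study $A_{\Gamma,s}(\ba,1):=\frac{d^s}{dq^s}A_\Gamma(\ba,q)|_{q=1}$ as
a function of $\bg$. Helleloid and
Rodriguez-Villegas~\cite[Theorems 6.3 and 7.1]{HeRV} showed that it is a
polynomial of degree $s+|\ba|-1$, and they expressed its top homogeneous
component $A^*_{\Gamma,s}(\ba,1)$ through connected graphs. Their tool is
the Mahler-type expansion
\begin{equation}\label{mahler}
A_\Gamma(\ba,q)=\sum_{\bk}a(\ba,\bk,q)\qbinom{\bg}{\bk},
\end{equation}
which determines the polynomials $a(\ba,\bk,q)\in\Z[q]$ recursively. Their
method finds the expansion of $a(\ba,\bk,q)$ at $q=1$ up to the term
$(q-1)^{|\bk|-|\ba|+1}$. As they point out, it reaches only the leading
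coefficients and does not explain why connected graphs occur.

More is now known when $s=0$. Rodriguez Villegas~\cite{RV} gave a formula
for $A_{S_g}(\alpha,1)$, where $S_g$ has one vertex and $g$ loops, and
Kinser~\cite{kin} showed that the number of tree modules of $S_g$ has the
same leading term. Franzen and Weist~\cite{FW} wrote $A_\Gamma(\ba,1)$ as
a sum over a covering quiver. Their formula implies that
$A_\Gamma(\ba,1)$ is a non-negative combination of the $\binom{\bg}{\bk}$,
and it gives the case $s=0$ of our lower bounds. In another direction,
Hennecart~\cite{hen} studied limits of $A_\Gamma(\ba,q)$ as a power series
in $q$ when $\bg$ grows. We know of no earlier result on the signs of the
lower-order terms for $s\ge1$.

To state our results, let $\Gamma[\ba]$ be the directed graph with vertex
set $V=V_1\sqcup\dots\sqcup V_n$, where $|V_i|=\alpha_i$, and with one
edge $(a,u,v)$ from $u$ to $v$ for each arrow $a\colon i\to j$ and each
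$u\in V_i$, $v\in V_j$. We say that this edge \emph{uses} $a$. A
\emph{subgraph} is a set $H$ of edges, and it is \emph{connected} if it
connects all of $V$ when directions are ignored. Put
\begin{equation}\label{cdef}
C_\Gamma(\ba,q):=\sum_{H\text{ connected}}(q-1)^{|H|-|\ba|+1}
=\sum_{\bk}c(\ba,\bk,q)\qbinom{\bg}{\bk}.
\end{equation}
This is the Tutte polynomial of $\Gamma[\ba]$ evaluated at $(1,q)$. We
also need the following $q$-analogue of $\ba!$:
\[
\gamma_\ba(q):=\prod_{i=1}^n q^{\binom{\alpha_i}{2}}
\prod_{j=1}^{\alpha_i}(1+q+\dots+q^{j-1}).
\]
Our main result, Theorem~\ref{mainthm}, shows that for all $\ba$ and $\bk$,
\[
a(\ba,\bk,q)\in\N[q-1]\qquad\text{and}\qquad
c(\ba,\bk,q)-\gamma_\ba(q)\,a(\ba,\bk,q)\in\N[q-1].
\]
Theorem~\ref{derivthm} then bounds every term of every derivative:
\[
\frac{A_{\Gamma,s}(\ba,1)}{s!}=\sum_{\bk}\kappa_{s,\bk}\binom{\bg}{\bk},
\qquad G^{\sep}_{s,\bk}\le\ba!\,\kappa_{s,\bk}\le G_{s,\bk}.
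\]
Here $G_{s,\bk}$ counts the connected subgraphs of $\Gamma_\bk[\ba]$ that
have $s+|\ba|-1$ edges and use every arrow, and $G^{\sep}_{s,\bk}$ counts
an explicit subfamily. The two counts agree when $|\bk|=s+|\ba|-1$, and
this case is the theorem of~\cite{HeRV}. Corollary~\ref{boundcor} turns
that theorem into a pair of inequalities valid for every quiver. On the
way we prove that $\gamma_\ba A_\Gamma\le C_\Gamma$ holds coefficient by
coefficient in $q$ (Theorem~\ref{tuttethm}).

For an example, take $\Gamma=S_g$ and $\alpha=3$. Then
\[
A_{S_g}(3,q)=\frac{q^{9g-3}-(1+q+q^2)q^{5g-3}+(1+q)q^{3g-2}}{(q^2-1)(q^3-1)},
\quad
C_{S_g}(3,q)=\frac{q^{9g}-3q^{5g}+2q^{3g}}{(q-1)^2}.
\]
The pairs $(3!\,\kappa_{s,k},\,G_{s,k})$ for small $s$ are as follows.
\[
\begin{array}{|c|c|c|c|c|}
\hline
 & k=1 & k=2 & k=3 & k=4\\
\hline
s=0 & (6,\,12) & (24,\,24) & (0,\,0) & (0,\,0)\\
s=1 & (6,\,56) & (228,\,384) & (408,\,408) & (0,\,0)\\
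s=2 & (0,\,111) & (750,\,2238) & (4530,\,6660) & (4848,\,4848)\\
\hline
\end{array}
\]
The last nonzero entry of each row is the one computed in~\cite{HeRV}.

The proofs use only Hua's formula and commutative algebra. We realize
Hua's series as the Hilbert series of an algebra of rational functions
whose poles are indexed by the edges of $\Gamma[\ba]$. The Kac polynomial
counts the indecomposable elements of this algebra. An element turns out
to be decomposable exactly when it is a sum of fractions whose poles form
disconnected graphs, and this accounts for the appearance of connected
graphs. The coefficients $\kappa_{s,\bk}$ are obtained from dimensions of
subspaces of spaces spanned by connected graphs. We do not obtain a
combinatorial rule selecting a family of graphs that they count exactly.

\section{Hua's Formula}

For partitions $\lambda$ and $\mu$, put
$\langle\lambda,\mu\rangle:=\sum_{r,r'}\min(\lambda_r,\mu_{r'})$. Put
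$b_\lambda(q):=\prod_c\prod_{j=1}^{m_c}(1-q^j)$, where $m_c$ is the
multiplicity of $c$ in $\lambda$. We expand rational functions in powers
of $q^{-1}$ and write
\[
\Exp\Big(\sum_{\ba\ne\bm0,\;d}m_{\ba,d}\,q^d\,\bm T^\ba\Big)
:=\prod_{\ba,d}(1-q^d\,\bm T^\ba)^{-m_{\ba,d}}.
\]
In product form, Hua's theorem is the following.

\begin{thm}[{Hua~\cite[Theorem 4.6]{hua}}]\label{huathm}
For every finite quiver $\Gamma$ with vertices $1,\dots,n$,
\[
P_\Gamma(\bm T,q):=\sum_{\lambda^1,\dots,\lambda^n}
\frac{\prod_{a\colon i\to j}q^{\langle\lambda^i,\lambda^j\rangle}}
{\prod_i q^{\langle\lambda^i,\lambda^i\rangle}b_{\lambda^i}(q^{-1})}
\prod_iT_i^{|\lambda^i|}
=\Exp\Big(\sum_{\ba\ne\bm0}\frac{A_\Gamma(\ba,q)}{q-1}\,\bm T^\ba\Big).
\]
\end{thm}

We will also apply this to $\Gamma[\ba]$, viewed as a quiver. A
representation of dimension $\bm1=(1,\dots,1)$ is absolutely
indecomposable exactly when its nonzero edges form a connected subgraph,
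and its automorphisms are then scalars. This gives the well-known identity
(see, for example,~\cite{AMRV})
\begin{equation}\label{thin}
A_{\Gamma[\ba]}(\bm1,q)=C_\Gamma(\ba,q).
\end{equation}

Our graded vector spaces $M=\bigoplus M_d$ will be bounded below, with
finite-dimensional pieces. We set $\ch M:=\sum_d(\dim M_d)\,q^{-d}$.

\section{An Algebra of Rational Functions}
\label{algebrasec}

The algebra defined here is an $\hbar=0$ counterpart of the shuffle
algebra of Jindal and Negu\c{t}~\cite{JN}, who prove the analogous
generation theorem. Muthiah and Weekes~\cite{MW} relate such algebras to
Hua's formula. The filtration we use goes back to Feigin and
Stoyanovsky~\cite{FS}. We give a direct proof of the version we need.

In this section and the next, $\Gamma$ is any finite quiver and $K$ is a
polynomial ring over $\Q$ in finitely many variables. Each arrow $a$
carries one of these variables, $y_a$, and different arrows may carry the
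same one. Let $E$ be the edge set of $\Gamma[\ba]$. Give the elements of
$V_i$ the \emph{color} $i$, and let $W$ be the group of color-preserving
permutations of $V$. Grade $R:=K[x_v:v\in V]$ by giving all variables
degree $1$. For $e=(a,u,v)$ and $H\subseteq E$, and with a fixed order on
$V$, put
\[
\chi_e:=x_u-x_v+y_a,\qquad \chi_H:=\prod_{e\in H}\chi_e,\qquad
\Delta:=\prod_i\prod_{\substack{u,v\in V_i\\u<v}}(x_u-x_v),\qquad
\cR:=\chi_E^{-1}R.
\]

All set partitions $\pi$ of $V$ will have monochromatic blocks. Let
$\rho_\pi$ be the substitution that replaces $x_v$ by a new variable $z_B$
when $v$ lies in the block $B$, and let
\[
\chi_\pi:=\prod_{a\colon i\to j}\ \prod_{B\subseteq V_i,\;B'\subseteq V_j}
(z_B-z_{B'}+y_a)^{\min(|B|,|B'|)},
\]
where $B$ and $B'$ run over blocks. Define
\[
\tS_\ba:=\{\phi\in\cR:\ \chi_\pi\,\rho_\pi(\phi)\text{ is a polynomial for every }\pi\},
\qquad \cS_\ba:=(\tS_\ba)^W .
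\]
Thus $\tS_\ba$ is a graded $R$-module, and $\cS_{\bm0}=K$. For
$\phi\in\cS_\bb$ and $\psi\in\cS_{\ba-\bb}$, let
\[
\phi*\psi:=\sum_U\phi(x_U)\,\psi(x_{V\setminus U}),
\]
summed over all $U\subseteq V$ with $|U\cap V_i|=\beta_i$. Each summand
lies in $\tS_\ba$, because
$\min(b_1,b_1')+\min(b_2,b_2')\le\min(b_1+b_2,b_1'+b_2')$. So
$\cS:=\bigoplus_\ba\cS_\ba$ is a commutative, associative $K$-algebra.

A \emph{column} of dimension $\ba$ is a function $f\Delta^2/\chi_E$ with
$f\in R^W$. It lies in $\cS_\ba$, since $\rho_\pi$ kills it unless all
blocks of $\pi$ are singletons.

\begin{prop}\label{gordon}
The algebra $\cS$ is generated by columns. Each $\cS_\ba$ is a graded free
$K$-module, and
$\sum_\ba q^{-|\ba|}\ch(\cS_\ba)\,\bm T^\ba=\ch(K)\,P_\Gamma(\bm T,q)$.
\end{prop}

\begin{proof}
The \emph{type} of a set partition is the tuple
$\bla=(\lambda^1,\dots,\lambda^n)$ of its block sizes. Choose one set
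partition of each type, and write $\rho_\bla$ and $\chi_\bla$ accordingly.
The kernel of $\rho_\bla$ on $\cS_\ba$ does not depend on the choice. Order
partitions, and then tuples, lexicographically. Let
$\cS_{\le\bla}\subseteq\cS_\ba$ be the common kernel of the $\rho_\bmu$
with $\bmu>\bla$. For the smallest type $\rho_\bla$ is injective, so these
submodules form a filtration of $\cS_\ba$ with quotients
$\rho_\bla(\cS_{\le\bla})$.

Let $\Theta_\bla$ be the product of $(z_B-z_{B'})^{2\min(|B|,|B'|)}$ over
unordered pairs of distinct blocks of the same color. Let $\Lambda_\bla$ be
the ring of polynomials over $K$ in the $z_B$ that are symmetric in blocks
of the same color and size. We claim that
\begin{equation}\label{gordoneq}
\rho_\bla(\cS_{\le\bla})=\Lambda_\bla\,\Theta_\bla/\chi_\bla .
\end{equation}

Let $\phi\in\cS_{\le\bla}$ and $f=\chi_E\phi\in R^W$. Take distinct blocks
$B,B'$ of one color with $|B|\ge|B'|$, and make the substitution in all
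the other blocks. For $v\in B'$, setting the variables of $B\cup\{v\}$
equal to $z_B$ gives a set partition of larger type, so $f$ vanishes
there. Differentiate this identity with respect to $z_B$. Since $f$ is
symmetric in the variables of $B\cup\{v\}$, we find that
$\partial f/\partial x_v$ vanishes there too. Hence, after the substitution
in $B$, the polynomial $f$ is divisible by $\prod_{v\in B'}(x_v-z_B)^2$.
It follows that $\Theta_\bla$ divides $\rho_\bla(f)$. Every linear factor
of $\rho_\bla(\chi_E)$ involves some $y_a$, so $\Theta_\bla$ divides the
polynomial $\chi_\bla\rho_\bla(\phi)$. By symmetry the quotient lies in
$\Lambda_\bla$.

Conversely, let $\beta^c_i$ be the number of parts of $\lambda^i$ that are
at least $c$. For $c=1,2,\dots$ take a column $\phi_c$ of dimension
$\bb^c$, with polynomial factor $f_c$. The product $\phi_1*\phi_2*\cdots$
is a sum over decompositions $V=U_1\sqcup U_2\sqcup\cdots$. A term survives
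$\rho_\bmu$ only if no block meets any $U_c$ twice. Counting the elements
in the $r$ largest blocks of color $i$ then gives
\[
\mu^i_1+\dots+\mu^i_r\le\sum_c\min(r,\beta^c_i)=\lambda^i_1+\dots+\lambda^i_r .
\]
So the product lies in $\cS_{\le\bla}$. When $\bmu=\bla$, equality for
$r=\beta^c_i$ forces $U_c$ to meet exactly the blocks of size at least $c$.
All surviving terms then have the same image, and
$\rho_\bla(\phi_1*\phi_2*\cdots)$ is a positive integer multiple of
\[
\frac{\Theta_\bla}{\chi_\bla}\prod_cf_c(z_B:|B|\ge c).
\]
The products $\prod_cf_c$ span a $K$-algebra containing the power sums over
blocks of color $i$ and size at least $c$. Taking differences in $c$ shows
that this algebra is $\Lambda_\bla$. This proves~\eqref{gordoneq}, and it
shows that products of columns span $\cS_\ba$.

Finally, $\Lambda_\bla$ is free over $K$ with
$\ch\Lambda_\bla=\ch(K)/\prod_ib_{\lambda^i}(q^{-1})$, while
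\[
\deg\chi_\bla=\sum_{a\colon i\to j}\langle\lambda^i,\lambda^j\rangle,\qquad
\deg\Theta_\bla=\sum_i\langle\lambda^i,\lambda^i\rangle-|\ba| .
\]
Summing over $\bla$ gives the last assertion.
\end{proof}

\section{Indecomposable Elements}

For $\ba\ne\bm0$, let $\cS^\dec_\ba$ be the span of the products
$\cS_\bb*\cS_{\ba-\bb}$ with $\bb\ne\bm0,\ba$. It is an $R^W$-submodule,
since a symmetric polynomial is a sum of products of symmetric polynomials
in $x_U$ and in $x_{V\setminus U}$. Put
\[
\cH_\ba:=\cS_\ba/\cS^\dec_\ba,\qquad p:=\sum_{v\in V}x_v .
\]
The next result parallels the freeness theorems of Efimov~\cite{efi} and of
Davison and Meinhardt~\cite{DaMe} for cohomological Hall algebras. The idea
of deducing freeness from a coproduct given by translation is taken from
Dotsenko and Mozgovoy~\cite{DM}; we combine it with Hopf's classical
argument.

\begin{prop}\label{free}
The module $\cH_\ba$ is free over $K[p]$. It has a homogeneous basis of
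classes of columns $f\Delta^2/\chi_E$ with $f\in\Q[x]^W$, and
\[
\ch\cH_\ba=\ch(K)\,\frac{q^{|\ba|}}{q-1}\,A_\Gamma(\ba,q).
\]
\end{prop}

\begin{proof}
Let $\phi\in\cS_\ba$. For each decomposition $\ba=\bb'+\bb''$, split the
variables into groups $x'$ and $x''$ of these dimensions, and expand
$\phi(x',x''+\zeta)$ as a Laurent series in $\zeta^{-1}$. Let
$\delta(\phi)$ be the sum of these expansions. The definition of $*$ shows
that $\delta$ is multiplicative, where the target carries the product $*$
in each group of variables. If $\phi$ is a column, then each coefficient
of $\delta(\phi)$ is a sum of products of a column in $x'$ and a column in
$x''$. All modules involved are free over $K$, so $\cS\otimes_K\cS$ embeds
in the functions of $(x',x'')$. By Proposition~\ref{gordon} we obtain a
homomorphism of $K$-algebras
\[
\delta\colon\cS\to(\cS\otimes_K\cS)((\zeta^{-1})).
\]
The component of $\delta(\phi)$ with $\bb''=\bm0$ is $\phi\otimes1$. The
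component with $\bb'=\bm0$ is a polynomial in $\zeta$ with constant term
$1\otimes\phi$.

Let $K_+\subset K$ be the ideal generated by the variables, and let
$\overline{\cS}=\cS/K_+\cS$. Choose elements $\phi_\nu\in\cS$, homogeneous
in dimension and degree, whose classes form a $\Q$-basis of
$\bigoplus_\ba\cH_\ba/K_+\cH_\ba$. They generate $\overline{\cS}$. Let
$\ell_\nu\colon\overline{\cS}\to\Q$ be the dual functionals, which vanish
on $1$ and on decomposable elements. Let $\partial_\nu(\phi)$ be the
coefficient of $\zeta^0$ in $(1\otimes\ell_\nu)\delta(\phi)$. By the
properties of $\delta$, this is a derivation of $\overline{\cS}$ with
$\partial_\nu\phi_\nu=1$. Moreover $\partial_\nu\phi_\mu=0$ if $\mu\ne\nu$
and the total dimension of $\phi_\mu$ is at most that of $\phi_\nu$.

Suppose the $\phi_\nu$ satisfy a nonzero polynomial relation in
$\overline{\cS}$, and take one of least degree. Among the generators that
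occur in it, let $\phi_\nu$ have the largest total dimension. Applying
$\partial_\nu$ gives a nonzero relation of smaller degree, a contradiction.
So the monomials in the $\phi_\nu$ form a $\Q$-basis of $\overline{\cS}$.
By the graded Nakayama lemma they form a basis of the free $K$-module
$\cS$. Therefore $\cS$ is a polynomial ring over $K$, each $\cH_\ba$ is
free over $K$, and
\[
P_\Gamma(\bm T,q)=\Exp\Big(\sum_{\ba\ne\bm0}q^{-|\ba|}\,
\frac{\ch\cH_\ba}{\ch K}\,\bm T^\ba\Big).
\]
Comparison with Theorem~\ref{huathm} gives the formula for $\ch\cH_\ba$.

Both $\cS_\ba$ and $\cS^\dec_\ba$ are stable under multiplication by $p$
and under simultaneous translation of all the $x_v$. By
Lemma~\ref{translate}, $\cH_\ba=\Q[p]\otimes\cH'$ for a graded $K$-module
$\cH'$. This module is a direct summand of $\cH_\ba$ and hence free. So
$\cH_\ba$ is free over $K[p]$. The homogeneous columns with $f\in\Q[x]^W$
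generate it, and a minimal generating subset of them is a basis.
\end{proof}

\section{Partial Fractions}
\label{fractionsec}

From now on $\Gamma=\Gamma_\bg$, with arrow set $\Omega$, and
$K=K_\bg:=\Q[y_a:a\in\Omega]$ has a separate variable for each arrow. Let
$\Sigma_\bg$ be the group of permutations of $\Omega$ that preserve sources
and targets. Then $R$ is the ring of polynomial functions on
$\Q^V\times\Q^\Omega$. The group $W\times\Sigma_\bg$ acts orthogonally on
this space and permutes the forms $\chi_e$.

For $H\subseteq E$, let $F_H$ be the subspace on which all $\chi_e$ with
$e\in H$ vanish. The \emph{closure} $\overline H$ is the set of edges whose
forms vanish on $F_H$. The letter $D$ will always denote a closed subgraph.
Intersections of closed subgraphs are closed. For
$\emptyset\ne U\subsetneq V$, the set $D_U$ of edges that do not join $U$
to its complement is closed, since it consists of the edges whose forms
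vanish at the indicator vector of $U$. So $\overline H$ is connected only
if $H$ is. Also, $H$ and $\overline H$ use the same arrows. Put
\[
\cR_D:=\chi_D^{-1}R,\qquad \cR_{<D}:=\sum_{D'\subsetneq D}\cR_{D'},\qquad
\cR^\dec:=\sum_{D\text{ disconnected}}\cR_D=\sum_U\cR_{D_U}.
\]
Decompositions of rational functions according to the flats of an
arrangement are due to Brion and Vergne~\cite{BV} and Terao~\cite{ter}; see
Berget~\cite{ber} for the link with the Tutte polynomial. We need a version
for submodules of $\cR$.

Let $R^D$ be the subring generated over $\Q$ by the $\chi_e$ with $e\in D$.
Orthogonal projection onto $F_D$ gives $R=\Q[F_D]\otimes R^D$. A graded
$R$-submodule of $\cR_D$ is \emph{$D$-stable} if it is preserved by
translations by $F_D$. For instance, $\cR_{D'}$ is $D$-stable when
$D'\subseteq D$.

\begin{lem}\label{regular}
Let $M$ be $D$-stable.
\begin{enumerate}
\item[(a)] If $\theta\in R$ does not vanish identically on $F_D$, then
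multiplication by $\theta$ is injective on $\cR_D/M$.
\item[(b)] We have $\cR_D/\cR_{<D}=\Q[F_D]\otimes\cG_D$, where $\cG_D$ is
spanned by the classes of the fractions $1/\chi_H$ with $\overline H=D$. In
particular $\cG_D$ is finite-dimensional and lies in degrees at most
$-\codim F_D$. The image of $M$ is the tensor product of $\Q[F_D]$ with a
graded subspace of $\cG_D$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{translate}, $M=\Q[F_D]\otimes(M\cap\chi_D^{-1}R^D)$. So
$\cR_D/M=\Q[F_D]\otimes N$ for a graded $R^D$-module $N$. On the component
of an element that has lowest degree in $N$, the polynomial $\theta$ acts
through its nonzero restriction to $F_D$. This proves (a).

It also proves (b), with $\cG_D$ the image of $\chi_D^{-1}R^D$, apart from
the spanning statement. If $\overline H=D$, then the $\chi_e$ with $e\in H$
generate $R^D$, so
\[
\chi_H^{-1}R^D=\Q\,\chi_H^{-1}+\sum_{e\in H}\chi_{H\setminus e}^{-1}R^D.
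\]
If $\overline H\subsetneq D$, then $\chi_H^{-1}R^D\subseteq\cR_{<D}$.
Induction on $|H|$ finishes the proof.
\end{proof}

Call a graded $R$-submodule $M\subseteq\cR$ \emph{admissible} if it is
invariant under $W\times\Sigma_\bg$ and $M\cap\cR_D$ is $D$-stable for
every $D$. We then write the image of $M\cap\cR_D$ in $\cR_D/\cR_{<D}$ as
$\Q[F_D]\otimes\cG_D(M)$.

\begin{prop}\label{flats}
If $M$ is admissible, then $M\cap\cR^\dec=\sum_U(M\cap\cR_{D_U})$, and
there is an isomorphism of graded representations of $W\times\Sigma_\bg$
\[
M/(M\cap\cR^\dec)\cong\bigoplus_{D\text{ connected}}\Q[F_D]\otimes\cG_D(M).
\]
Moreover, for every $D$,
\begin{equation}\label{chG}
\ch(\cR_D/\cR_{<D})=\ch(R)\sum_{\overline H=D}(q-1)^{|H|}.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal D$ be an order ideal in the poset of closed subgraphs, and
let $\cR_{\mathcal D}$ be the sum of the corresponding modules $\cR_D$.
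Take a maximal $D\in\mathcal D$, and put
$\mathcal D'=\mathcal D\setminus\{D\}$ and $\theta=\chi_{E\setminus D}$.
Since $D$ is closed, $\theta$ does not vanish identically on $F_D$. For
$D'\in\mathcal D'$ we have
$\theta\cR_{D'}\subseteq\cR_{D\cap D'}\subseteq\cR_{<D}$. So
Lemma~\ref{regular}(a) gives $\cR_D\cap\cR_{\mathcal D'}=\cR_{<D}$.

Suppose that $\phi=\phi_1+\phi_2\in M$ with $\phi_1\in\cR_D$ and
$\phi_2\in\cR_{\mathcal D'}$. Then $\theta\phi\in M\cap\cR_D$, so
$\theta\phi_1$ lies in the $D$-stable module $(M\cap\cR_D)+\cR_{<D}$. By
Lemma~\ref{regular}(a), so does $\phi_1$. Hence
\begin{equation}\label{step}
M\cap\cR_{\mathcal D}=(M\cap\cR_D)+(M\cap\cR_{\mathcal D'}),\qquad
\frac{M\cap\cR_{\mathcal D}}{M\cap\cR_{\mathcal D'}}
\cong\Q[F_D]\otimes\cG_D(M).
\end{equation}
Induction on the order ideal gives the first assertion.

Now start with the disconnected closed subgraphs, and at stage $j$ add all
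connected ones with $j$ edges. This gives an invariant filtration of
$M/(M\cap\cR^\dec)$. The subgraphs added at one stage are incomparable.
Adding them one at a time in~\eqref{step} shows that the natural
equivariant map from the direct sum of their spaces
$\Q[F_D]\otimes\cG_D(M)$ to the $j$-th quotient is bijective. By Maschke's
theorem the filtration splits as a graded representation.

Finally,~\eqref{step} with $M=\cR$ gives
\[
\sum_{D'\subseteq D}\ch(\cR_{D'}/\cR_{<D'})=\ch\cR_D=\ch(R)\,q^{|D|}
=\ch(R)\sum_{H\subseteq D}(q-1)^{|H|},
\]
and~\eqref{chG} follows by induction on $D$.
\end{proof}

Write $u\sim_Dv$ if $u$ and $v$ have the same color and $x_u=x_v$ on $F_D$.
Let $W_D\subseteq W$ be the subgroup preserving each equivalence class. It
is the pointwise stabilizer of $F_D$ in $W$, and it preserves $D$.

Suppose that $\pi$ refines $\sim_D$. Since $D$ is closed, for each arrow
$a$ and blocks $B,B'$ it contains either all or none of the edges
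$(a,u,v)$ with $u\in B$, $v\in B'$. In the first case we say that
$(a,B,B')$ lies in $D$. Let $\chi_{\pi,D}$ be the product of the factors of
$\chi_\pi$ indexed by such triples.

\begin{lem}\label{Sadm}
A function $\phi\in\cR_D$ lies in $\tS_\ba$ if and only if
$\chi_{\pi,D}\,\rho_\pi(\phi)$ is a polynomial for every $\pi$ refining
$\sim_D$. Consequently $\tS_\ba$ is admissible.
\end{lem}

\begin{proof}
If $\pi$ refines $\sim_D$, then $\rho_\pi$ is restriction to a subspace
containing $F_D$. The linear factors of $\rho_\pi(\chi_D)$ vanish on $F_D$,
and those of $\chi_\pi/\chi_{\pi,D}$ do not. These two polynomials are
therefore coprime, which proves necessity.

For sufficiency, let $\pi$ be arbitrary, and let $\pi'$ be its common
refinement with $\sim_D$. Then $\rho_\pi$ factors through $\rho_{\pi'}$,
and it is enough to show that the image of $\chi_{\pi',D}$ divides
$\chi_\pi$. Fix an arrow $a$ and blocks $B,B'$ of $\pi$. Consider the pairs
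of blocks $B_1\subseteq B$, $B_1'\subseteq B'$ of $\pi'$ for which
$(a,B_1,B_1')$ lies in $D$. For $(a,u,v)\in D$ we have $x_v=x_u+y_a$ on
$F_D$, so either member of such a pair determines the other. The sum of
$\min(|B_1|,|B_1'|)$ over these pairs is thus at most $\min(|B|,|B'|)$, as
required.

For $\pi$ refining $\sim_D$, translations by $F_D$ commute with $\rho_\pi$
and fix $\chi_{\pi,D}$. So $\tS_\ba\cap\cR_D$ is $D$-stable.
\end{proof}

\section{Comparison with Connected Graphs}

We can now show that decomposability in $\cS$ is detected by connectedness.

\begin{prop}\label{embed}
We have $\cS^\dec_\ba=\cS_\ba\cap\cR^\dec$. Hence
$\cH_\ba=\big(\tS_\ba/(\tS_\ba\cap\cR^\dec)\big)^W$.
\end{prop}

\begin{proof}
The inclusion from left to right is clear. By Proposition~\ref{flats} and
Lemma~\ref{Sadm}, an element of the right side is a sum of
$W$-symmetrizations of functions $\phi\in\tS_\ba\cap\cR_{D_U}$. We may
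assume that $\phi$ is invariant under the stabilizer of $U$.

If each block of $\pi$ lies in $U$ or in $V\setminus U$, then the factors
of $\chi_\pi$ that join the two sides are coprime to
$\rho_\pi(\chi_{D_U})$. They may be dropped from the condition on $\phi$.
So $\phi$ belongs to the algebra of Section~\ref{algebrasec} for the
disjoint union of two copies of $\Gamma$, both carrying the variables
$y_a$. A column for that quiver is a sum of products of columns for the
two copies. By Proposition~\ref{gordon}, $\phi$ is a sum of functions
$\psi(x_U)\psi'(x_{V\setminus U})$ with $\psi,\psi'\in\cS$. The
symmetrization of such a function is a multiple of $\psi*\psi'$.
\end{proof}

Define
\[
J:=\{f\in R^W:f\Delta^2/\chi_E\in\cR^\dec\},\qquad \cM:=\chi_E^{-1}JR .
\]
By Propositions~\ref{gordon} and~\ref{embed}, multiplication by
$\Delta^2/\chi_E$ is an isomorphism $R^W/J\to\cH_\ba$. This description
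was suggested by the abelianization theorem of Hausel and
Proudfoot~\cite{HP}, together with Kirwan surjectivity for quiver
varieties~\cite{MN}; we use neither result.

Let $\Alt:=\sum_{w\in W}\sgn(w)w$. We recall two classical
facts~\cite[Chapter V]{mac}. The ring $\Q[x]$ is free over $\Q[x]^W$, with
$\ch\Q[x]/\ch\Q[x]^W=q^{-2\deg\Delta}\gamma_\ba(q)$. The pairing
$(f,f')\mapsto\Alt(ff')/\Delta$ is perfect over $\Q[x]^W$. It follows that
$f\in JR$ exactly when $\Alt(ff')/\Delta\in J$ for all $f'\in R$. In other
words,
\begin{equation}\label{Mdesc}
\cM=\{\phi\in\cR:\ \Delta\Alt(f\phi)\in\cR^\dec\text{ for all }f\in R\}.
\end{equation}
In particular $\cR^\dec\subseteq\cM$.

\begin{thm}\label{tuttethm}
For every $\Gamma$ and $\ba$, both $A_\Gamma(\ba,q)$ and
$C_\Gamma(\ba,q)-\gamma_\ba(q)A_\Gamma(\ba,q)$ lie in $\N[q]$.
\end{thm}

\begin{proof}
The first statement is the theorem of~\cite{HLRV}; it also follows from
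Proposition~\ref{free}. For the second, consider the exact sequence
\begin{equation}\label{ses}
0\to\cM/\cR^\dec\to\cR/\cR^\dec\to\cR/\cM\to0 .
\end{equation}
The middle term is $\cH_{\bm1}$ for the quiver $\Gamma[\ba]$, with the edge
$(a,u,v)$ carrying the variable $y_a$. The last term is
$\Q[x]\otimes_{\Q[x]^W}\cH_\ba$ with degrees lowered by $2\deg\Delta$, so
$\ch(\cR/\cM)=\gamma_\ba\ch\cH_\ba$. By Proposition~\ref{free}, both terms
are free over $K[p]$, with bases fixed by $\Sigma_\bg$. The first term is
therefore graded free over $K[p]$ as well. By~\eqref{thin},
\begin{equation}\label{chM}
\ch(\cM/\cR^\dec)=\ch(K)\,\frac{q^{|\ba|}}{q-1}
\big(C_\Gamma(\ba,q)-\gamma_\ba(q)A_\Gamma(\ba,q)\big).
\end{equation}
Dividing by $\ch K[p]=\ch(K)\,q/(q-1)$ proves the theorem.
\end{proof}

To control the dependence on $\bg$ we need the analogue of Lemma~\ref{Sadm}
for $\cM$. Let $\Alt_D$ be the alternating sum over $W_D$, and let
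$\Delta_D$ be the product of the factors $x_u-x_v$ of $\Delta$ with
$u\sim_Dv$. Let $\cR^\dec_D$ be the sum of the $\cR_{D'}$ over disconnected
$D'\subseteq D$. This module is $D$-stable and contains
$\chi_{E\setminus D}\cR^\dec$. So $\cR_D\cap\cR^\dec=\cR^\dec_D$ by
Lemma~\ref{regular}(a).

\begin{lem}\label{Madm}
A function $\phi\in\cR_D$ lies in $\cM$ if and only if
$\Delta_D\Alt_D(f\phi)\in\cR^\dec_D$ for all $f\in R$. Consequently $\cM$
is admissible, and $\cG_D(\cM)=0$ when $D$ is connected and $W_D=1$.
\end{lem}

\begin{proof}
Put $\psi_f=\Delta_D\Alt_D(f\phi)\in\cR_D$ and $\Delta'=\Delta/\Delta_D$.
Both are $W_D$-invariant, and
\[
\Delta\Alt(f\phi)=\sum_{w\in W/W_D}w(\Delta'\psi_f).
\]
By~\eqref{Mdesc}, this proves sufficiency.

Conversely, let $\phi\in\cM\cap\cR_D$. Choose $\xi\in F_D$ whose stabilizer
in $W$ is exactly $W_D$, and put $b=\sum_{v\in V}\xi_vx_v$. This form is
$W_D$-invariant, and $(b-wb)(\xi)=\frac12\|\xi-w\xi\|^2\ne0$ for
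$w\notin W_D$. Replacing $f$ by $b^mf$ gives
\[
\sum_{w\in W/W_D}(wb)^m\,w(\Delta'\psi_f)\in\cR^\dec\qquad(m\ge0).
\]
Combine these relations using the coefficients of $\prod_w(X-wb)\in R[X]$,
where the product runs over the nontrivial cosets. Only the trivial coset
survives, so $\theta\psi_f\in\cR_D\cap\cR^\dec=\cR_D^\dec$ for
$\theta=\Delta'\prod_w(b-wb)$. Since $\theta(\xi)\ne0$,
Lemma~\ref{regular}(a) gives $\psi_f\in\cR^\dec_D$.

Translations by $F_D$ commute with $W_D$, fix $\Delta_D$, and preserve $R$
and $\cR_D^\dec$. So $\cM\cap\cR_D$ is $D$-stable. If $W_D=1$, the
criterion gives $\cM\cap\cR_D=\cR^\dec_D$, which lies in $\cR_{<D}$ when
$D$ is connected.
\end{proof}

\section{Positivity of the Mahler-type Expansion}

A representation $X$ of $\Gamma$ amounts to linear maps
$\F_q^{g_{ij}}\to\operatorname{Hom}(X_i,X_j)$. Sorting by their kernels
shows that $a(\ba,\bk,q)$ counts the absolutely indecomposable
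representations of $\Gamma_\bk$ in which parallel arrows are linearly
independent. Reineke~\cite{rei} uses a similar interpretation for simple
representations. We now prove our main result.

\begin{thm}\label{mainthm}
For all $\ba\ne\bm0$ and all $\bk$, there are polynomials
$h_r,h'_r\in\N[q]$ such that
\begin{align*}
a(\ba,\bk,q)&=\sum_{r=0}^{\min(|\bk|,\,|\ba|-1)}(q-1)^{|\bk|-r}\,h_r(q),\\
c(\ba,\bk,q)-\gamma_\ba(q)\,a(\ba,\bk,q)
&=\sum_{r=0}^{\min(|\bk|,\,|\ba|-2)}(q-1)^{|\bk|-r}\,h'_r(q).
\end{align*}
In particular, both left-hand sides lie in $\N[q-1]$.
\end{thm}

\begin{proof}
We treat the two statements together. Let $(M,W',Z_\bg)$ be one of
\[
\big(\tS_\ba,\ W,\ A_\Gamma(\ba,q)\big),\qquad
\big(\cM,\ \{1\},\ C_\Gamma(\ba,q)-\gamma_\ba(q)A_\Gamma(\ba,q)\big),
\]
and put $\cN_\bg=(M/(M\cap\cR^\dec))^{W'}$. We compute in two ways the
subspace $\cN_\bg^\sgn$ on which $\Sigma_\bg$ acts by the sign character.
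Put
\[
\varphi_\bg:=\prod_{i\le j}\prod_{m=1}^{g_{ij}}(q^m-1),
\quad\text{so that}\quad
\qbinom{\bg}{\bk}=\frac{\varphi_\bg}{\varphi_\bk\,\varphi_{\bg-\bk}},\qquad
\ch K_\bg^\sgn=\frac{q^{|\bg|}}{\varphi_\bg}.
\]
The last formula holds because alternating polynomials are the symmetric
multiples of the Vandermonde determinant.

If $N$ is a free $K_\bg$-module with a homogeneous basis fixed by
$\Sigma_\bg$, then $\ch N^\sgn=\ch(N)\ch(K_\bg^\sgn)/\ch(K_\bg)$. This
applies to $\cH_\ba$ and to the last two terms of~\eqref{ses}. By exactness
the same identity holds for $\cM/\cR^\dec$. Propositions~\ref{free}
and~\ref{embed} and Equation~\eqref{chM} now give, in both cases,
\begin{equation}\label{first}
\ch\cN_\bg^\sgn=\frac{q^{|\bg|+|\ba|}}{(q-1)\,\varphi_\bg}\,Z_\bg .
\end{equation}

For the second computation, call a closed subgraph of $\Gamma_\bk[\ba]$
\emph{full} if it is connected and uses every arrow of $\Gamma_\bk$. For
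the quiver $\Gamma_\bk$, define
\[
\cN^\circ_\bk:=\Big(\bigoplus_{D\text{ full}}\Q[F_D]\otimes\cG_D(M)\Big)^{W'} .
\]
Deleting an arrow $a$ that $D$ does not use keeps $D$ closed and removes
the free coordinate $y_a$ from $F_D$. It does not change $\cG_D(M)$,
because the criteria in Lemmas~\ref{Sadm} and~\ref{Madm} can be checked on
each coefficient of a polynomial in $y_a$. So we may sort the summands in
Proposition~\ref{flats} by the set of arrows used. This gives an
isomorphism of graded representations
\begin{equation}\label{induced}
\cN_\bg\cong\bigoplus_{\bk\le\bg}
\Ind_{\Sigma_\bk\times\Sigma_{\bg-\bk}}^{\Sigma_\bg}
\big(\cN^\circ_\bk\otimes K_{\bg-\bk}\big).
\end{equation}
By Frobenius reciprocity,
$\ch\cN_\bg^\sgn=\sum_\bk\ch\big((\cN^\circ_\bk)^\sgn\big)\,
q^{|\bg|-|\bk|}/\varphi_{\bg-\bk}$. Comparing with~\eqref{first}, we find
that the coefficient of $\qbinom{\bg}{\bk}$ in $Z_\bg$ is
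\begin{equation}\label{coefficient}
q^{-|\bk|-|\ba|}\,(q-1)\,\varphi_\bk\,\ch\big((\cN^\circ_\bk)^\sgn\big).
\end{equation}

Let $D$ be full. Let $Y_D$ be the projection of $F_D$ to the $y$-coordinates,
and put $r=\dim Y_D\le|\bk|$. Since $D$ is connected, the $y_a$ determine
all differences $x_u-x_v$ on $F_D$. Hence
\begin{equation}\label{coords}
(p,y)\colon F_D\longrightarrow\Q\times Y_D
\end{equation}
is an isomorphism. Since $D$ uses every arrow, the $x_v$ determine the
$y_a$ on $F_D$. Thus $r+1\le|\ba|$, and equality forces $W_D=1$.

Let $\Pi$ be the stabilizer of $D$ in $W'\times\Sigma_\bk$. The
map~\eqref{coords} is $\Pi$-equivariant, so the orbit of $D$ contributes
\begin{equation}\label{orbit}
q^{1-|\bk|-|\ba|}\,\varphi_\bk\,
\ch\big(\Q[Y_D]\otimes\cG_D(M)\otimes\sgn\big)^{\Pi}
\end{equation}
to~\eqref{coefficient}, where $\sgn$ is the sign character of $\Sigma_\bk$.
By Lemma~\ref{regular}(b), $\cG_D(M)$ lies in degrees at most $-d$, where
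$d=\codim F_D=|\bk|+|\ba|-r-1$. Lemma~\ref{molien} now shows
that~\eqref{orbit} lies in $(q-1)^{|\bk|-r}\N[q]$. When $M=\cM$ and
$r=|\ba|-1$, it vanishes by Lemma~\ref{Madm}. Summing over the orbits
proves both statements.
\end{proof}

When $|\bk|\ge|\ba|-1$, the theorem shows that $\ba!\,a(\ba,\bk,q)$ and
$c(\ba,\bk,q)$ agree up to the term $(q-1)^{|\bk|-|\ba|+1}$. This is the
information contained in~\cite[Proposition 6.2]{HeRV}.

For the quiver $S_g$ we have $a(1,1,q)=q-1$. So $\N[q-1]$ cannot be
replaced by the non-negative span of the powers of $q-q_0$ for any $q_0<1$.
Removing factors of $q-1$ does not restore positivity in $q$ either, since
\[
a(3,2,q)=q^{10}+q^8+q^7+q^6+q^5+q^4-q^2-q .
\]

\section{All Terms of the Derivatives at $q=1$}

Call a subgraph $H$ \emph{separating} if one can assign rational numbers
$x_v$ to the vertices and $y_a$ to the arrows so that $x_v=x_u+y_a$ for
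every $(a,u,v)\in H$, and so that distinct vertices of the same color
receive distinct numbers. Equivalently, $W_{\overline H}=1$. Recall that
$G_{s,\bk}$ counts the connected subgraphs of $\Gamma_\bk[\ba]$ that have
$s+|\ba|-1$ edges and use every arrow. Let $G^\sep_{s,\bk}$ be the number
of these that are separating.

\begin{thm}\label{derivthm}
For all $\ba\ne\bm0$ and $s\ge0$ there are integers $\kappa_{s,\bk}$ such
that, for every $\bg$,
\[
\frac{A_{\Gamma,s}(\ba,1)}{s!}
=\sum_{|\bk|\le s+|\ba|-1}\kappa_{s,\bk}\binom{\bg}{\bk},
\qquad
G^\sep_{s,\bk}\le\ba!\,\kappa_{s,\bk}\le G_{s,\bk}.
\]
Both inequalities are equalities when $|\bk|=s+|\ba|-1$.
\end{thm}

\begin{proof}
Put $t=q-1$. Every function of $\bg$ with values in $\Z[t]$ has a unique
expansion in the products $t^s\binom{\bg}{\bk}$, with integer coefficients.
Define $\kappa_{s,\bk}$ to be the coefficients of $A_\Gamma(\ba,q)$.
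Sorting the subgraphs in~\eqref{cdef} by the arrows they use shows that the
coefficients of $C_\Gamma(\ba,q)$ are the $G_{s,\bk}$. We have
$\gamma_\ba-\ba!\in\N[t]$ and
\[
C_\Gamma-\ba!\,A_\Gamma
=(C_\Gamma-\gamma_\ba A_\Gamma)+(\gamma_\ba-\ba!)\,A_\Gamma .
\]
So Theorem~\ref{mainthm} and Lemma~\ref{qbin} give
$0\le\ba!\,\kappa_{s,\bk}\le G_{s,\bk}$.

For the lower bound, take $M=\tS_\ba$ in~\eqref{induced} and apply $\ch$.
With Proposition~\ref{free}, this yields
\[
\sum_s\kappa_{s,\bk}\,t^s=q^{-|\bk|-|\ba|}\,t^{|\bk|+1}\ch\cN^\circ_\bk .
\]
Let $D$ be full, with $\dim F_D=r+1$. By~\eqref{coords}, the stabilizer of
$D$ in $W$ acts trivially on $F_D$, so it equals $W_D$. The $W$-orbit of
$D$ therefore contributes
\[
t^{|\bk|-r}\,q^{-\codim F_D}\,\ch\cG_D(\tS_\ba)^{W_D},
\]
which lies in $\N[t]$ by Lemma~\ref{regular}(b). If $W_D=1$, then the orbit
has $\ba!$ elements, and $\cG_D(\tS_\ba)=\cG_D$ by Lemma~\ref{Sadm}.
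By~\eqref{chG}, with $\ch R=(q/t)^{|\bk|+|\ba|}$, the contribution is then
$\sum_{\overline H=D}t^{|H|-|\ba|+1}$. Keeping only these orbits gives
$\ba!\,\kappa_{s,\bk}\ge G^\sep_{s,\bk}$.

If $|\bk|>s+|\ba|-1$, then $G_{s,\bk}=0$. If $|\bk|=s+|\ba|-1$, then each
graph counted uses each arrow exactly once. The $x_v$ can then be chosen
freely, so every such graph is separating.
\end{proof}

In particular, the form computed in~\cite[Theorem 7.1]{HeRV} is
\[
A^*_{\Gamma,s}(\ba,1)=\sum_{|\bl|=s+|\ba|-1}L_{s,\bl}\,\bg^{\bl},\qquad
L_{s,\bl}:=\frac{s!\,G_{s,\bl}}{\ba!\,\bl!}.
\]
Write $(\bg)_\bl:=\bl!\binom{\bg}{\bl}$ for the product of falling
factorials.

\begin{cor}\label{boundcor}
Put $m=s+|\ba|-1$. For every $\bg$,
\[
\sum_{|\bl|=m}L_{s,\bl}\,(\bg)_\bl\ \le\ A_{\Gamma,s}(\ba,1)\ \le\
\sum_{|\bl|=m}L_{s,\bl}\,\bg^{\bl}.
\]
If every nonzero $g_{ij}$ is at least $g_0>0$, then
\[
\Big(1-\frac{m(m-1)}{2g_0}\Big)A^*_{\Gamma,s}(\ba,1)\le
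A_{\Gamma,s}(\ba,1)\le A^*_{\Gamma,s}(\ba,1).
\]
\end{cor}

\begin{proof}
The lower bound follows by dropping the terms with $|\bk|<m$ in
Theorem~\ref{derivthm}. By the same theorem, $\ba!\,A_{\Gamma,s}(\ba,1)/s!$
is at most the number of connected subgraphs of $\Gamma[\ba]$ with $m$
edges. Consider those with $\ell_{ij}$ edges from $V_i$ to $V_j$, and
number these edges $1,\dots,\ell_{ij}$; there are $\bl!$ ways to do so. A
numbered subgraph is determined by a graph counted by $G_{s,\bl}$ together
with maps $\{1,\dots,\ell_{ij}\}\to\{1,\dots,g_{ij}\}$. So there are at
most $G_{s,\bl}\,\bg^\bl/\bl!$ such subgraphs, which gives the upper bound.

Of the $\bg^\bl$ families of maps, exactly $(\bg)_\bl$ are injective. The
proportion that are not is at most $\binom m2/g_0$, and the last statement
follows.
\end{proof}

Both bounds in the first display are attained. The upper bound is an
equality when $s=0$ and all $\alpha_i\le1$. The lower bound is an equality
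when $s=0$, the quiver has two vertices joined by $g$ arrows, and
$\ba=(m,1)$, since then $A_\Gamma(\ba,1)=\binom gm$. The corollary shows
that $A_{\Gamma,s}(\ba,1)=(1+o(1))A^*_{\Gamma,s}(\ba,1)$, uniformly in
$\Gamma$, $\ba$ and $s$, as $g_0/m^2\to\infty$. The last example shows that
this uniform range cannot be enlarged.

For the quiver $S_g$ and $s=0$, Cayley's formula gives
$L_{0,\alpha-1}=2^{\alpha-1}\alpha^{\alpha-2}/\alpha!$. So for all $g$ and
$\alpha$,
\[
\frac{2^{\alpha-1}\alpha^{\alpha-2}}{\alpha!}\,g(g-1)\cdots(g-\alpha+2)
\ \le\ A_{S_g}(\alpha,1)\ \le\
\frac{2^{\alpha-1}\alpha^{\alpha-2}}{\alpha!}\,g^{\alpha-1}.
\]

\appendix
\section{Hilbert Series and $q$-binomial Coefficients}

Here we prove three general lemmas used above.

\begin{lem}\label{translate}
Let $N$ be a $\Q$-vector space. Let $M\subseteq\Q[u_1,\dots,u_r]\otimes N$
be a $\Q[u]$-submodule stable under translations of the $u_i$. Then
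$M=\Q[u]\otimes(M\cap N)$.
\end{lem}

\begin{proof}
Translates of $f\in M$ depend polynomially on the translation, so all
derivatives of $f$ lie in $M$. By Taylor's formula,
$f(0)=\sum_\nu(-u)^\nu\,\partial^\nu f/\nu!$ lies in $M$. Applying this to
the derivatives of $f$ shows that every coefficient of $f$ lies in $M$.
\end{proof}

The next proof uses standard properties of graded Cohen--Macaulay modules,
for which see~\cite{BH}.

\begin{lem}\label{molien}
Let $\Pi$ be a finite group acting on $\Q^{|\bk|}$ through a homomorphism
to $\Sigma_\bk$, and let $Y\subseteq\Q^{|\bk|}$ be an invariant subspace of
dimension $r$. Let $X$ be a finite-dimensional graded representation of
$\Pi$ lying in degrees at most $-d$. Then
\[
\varphi_\bk\,\ch(\Q[Y]\otimes X)^\Pi\in q^{r+d}\,(q-1)^{|\bk|-r}\,\N[q].
\]
\end{lem}

\begin{proof}
Put $N=(\Q[Y]\otimes X)^\Pi$, and assume $N\ne0$. The ring $K=K_\bk$ is
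finite and free over $\Lambda=K^{\Sigma_\bk}$. So a finitely generated
graded $K$-module is Cohen--Macaulay of dimension $r$ over $K$ exactly when
it is so over $\Lambda$. The module $\Q[Y]\otimes X$ has this property. The
action of $\Pi$ is $\Lambda$-linear, so $N$ is a direct summand over
$\Lambda$ and has the property too. So does $K\otimes_\Lambda N$, which
over $\Lambda$ is a sum of shifted copies of $N$.

Since $K$ is generated in degree $1$ over an infinite field,
$K\otimes_\Lambda N$ is finite and free over a polynomial ring in $r$
linear forms. Hence
\[
\frac{\ch K}{\ch\Lambda}\,\ch N\in(q-1)^{-r}\,\N[q,q^{-1}].
\]
The ratio $\ch K/\ch\Lambda$ is a power of $q$ times
$\varphi_\bk/(q-1)^{|\bk|}$. Therefore
$\varphi_\bk\ch N\in(q-1)^{|\bk|-r}\N[q,q^{-1}]$. Finally, Molien's formula
\[
\ch N=\frac1{|\Pi|}\sum_{w\in\Pi}
\frac{q^r\sum_j\tr(w|X_j)\,q^{-j}}{\det(q-w|Y^*)}
\]
shows that the rational function $q^{-r-d}\ch N$ has no pole at $q=0$.
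\end{proof}

\begin{lem}\label{qbin}
For each $k\ge0$ there are polynomials $f_{k,j}\in\N[q-1]$ such that
$\qbinom gk=\sum_jf_{k,j}(q)\binom gj$ for all $g\ge0$.
\end{lem}

\begin{proof}
Put $w=z/(1-z)$. Then
\[
\sum_{g\ge0}\qbinom gk z^g=\frac{z^k}{\prod_{i=0}^k(1-q^iz)}
=\frac1{1-z}\cdot\frac{w^k}{\prod_{i=1}^k\big(1-(q^i-1)w\big)} .
\]
Expand in powers of $w$, and use $q^i-1\in\N[q-1]$ and
$w^j/(1-z)=\sum_g\binom gjz^g$.
\end{proof}

\end{document}
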